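\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\mF}{\mathbf{F}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\bd}{\partial}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Per}{\operatorname{Per}}
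\newcommand{\codim}{\operatorname{codim}}
\newcommand{\interior}{\operatorname{int}}
\newcommand{\spt}{\operatorname{spt}}

\title{A short proof of the generic density of equivariant minimal hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a compact Lie group $G$ act on a compact manifold $M$. Under the usual dimension assumptions, T.~Wang proved that for a generic invariant metric the $G$-invariant free boundary minimal hypersurfaces are dense in $M$ and their boundaries are dense in $\bd M$. We derive this directly from the equivariant min-max theorem, with no Weyl law, no compactness theorem and no bumpy metrics theorem. Independently, we give a short proof of Wang's Weyl law for the equivariant volume spectrum.
\end{abstract}

\keywords{Equivariant min-max theory, free boundary minimal hypersurfaces, generic density, equivariant volume spectrum}
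\subjclass[2020]{Primary 53A10, 53C42}
\maketitle

\section{Introduction}

\subsection{Closed minimal hypersurfaces}
The min-max theory of Almgren, Pitts \cite{Pitts} and Schoen--Simon \cite{SS} produces a closed minimal hypersurface in every closed Riemannian manifold of dimension between $3$ and $7$. Yau's conjecture that there are infinitely many was proved by Marques--Neves \cite{MN} for positive Ricci curvature, by Irie--Marques--Neves \cite{IMN} for generic metrics, and by Song \cite{SongYau} in general. In the generic case the hypersurfaces are even dense. The proof in \cite{IMN} rests on the Weyl law for the volume spectrum of Liokumovich--Marques--Neves \cite{LMN}. Later, while studying non-compact manifolds, Song \cite[\S 5]{Song} found a density argument that does not need the Weyl law.

\subsection{Free boundary minimal hypersurfaces}
On a manifold with boundary, the min-max theory of Li--Zhou \cite{LZ} yields \emph{free boundary minimal hypersurfaces} (FBMHs). Their generic density is due to Guang--Li--Wang--Zhou \cite{GLWZ}, and that of their boundaries to Z.~Wang \cite{ZWang}. We count a closed minimal hypersurface as an FBMH with empty boundary.

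\subsection{Equivariant minimal hypersurfaces}
Let a compact Lie group $G$ act smoothly on a compact manifold $M^{n+1}$, and put ${\rm Cohom}(G):=\min_{x\in M}\codim(G\cdot x)$. T.~Wang \cite{W22,W23,W24} developed an equivariant Almgren--Pitts theory under either of the assumptions
\begin{align}
\tag{\dag}\label{closed} &\bd M=\emptyset \text{ and } 3\le \codim(G\cdot x)\le 7 \text{ for all } x\in M;\\
\tag{\ddag}\label{bdry} &\bd M\neq\emptyset,\quad 3\le n+1\le 7,\quad {\rm Cohom}(G)\ge 3.
\end{align}
In case \eqref{closed}, Li--Wang \cite{LW} recently obtained infinitely many invariant minimal hypersurfaces for every invariant metric. Our subject is the following density theorem, the main result of \cite{W25}. Let $\Gamma^G$ be the Baire space of smooth $G$-invariant metrics on $M$ with the $C^\infty$ topology.

\begin{theorem}[{\cite[Theorem 1.2]{W25}}]\label{main}
Assume \eqref{closed} or \eqref{bdry}. For every metric in a residual subset of $\Gamma^G$,
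\begin{itemize}
\item[(i)] the $G$-invariant FBMHs have dense union in $M$;
\item[(ii)] their boundaries have dense union in $\bd M$.
\end{itemize}
\end{theorem}

\begin{remark}
Our proof gives (i) and (ii) using only \emph{properly} embedded FBMHs, whereas \cite{W25} allows them to touch $\bd M$. We do not treat two further results of that paper: the refinement in which the hypersurfaces realize the volume spectrum \cite[Remark 1.3]{W25}, and the result on singular hypersurfaces \cite[Theorem 1.4]{W25}.
\end{remark}

\subsection{Key ingredients}
We keep the scheme of \cite{IMN}: deform the metric near a given open set, and observe that if no minimal hypersurface ever enters this set, then the min-max values cannot move. To carry this out, \cite{W25} adds three substantial ingredients to the min-max theorem. We replace each by an elementary argument.

\begin{itemize}
\item[(1)] \emph{The Weyl law for the equivariant volume spectrum $\{\omega^G_p\}$.} We only use $\omega_p^G=o(p)$, which follows from covering $M$ by thin tubes around orbits. A one-step Lusternik--Schnirelmann inequality then forces some $\omega^G_p$ to move.
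\item[(2)] \emph{The equivariant bumpy metrics theorem and generic countability of FBMHs.} By Sard's theorem, the areas of FBMHs form a null set for \emph{every} metric, and this is enough.
\item[(3)] \emph{The compactness theorem for min-max $G$-hypersurfaces}, used to realize $\omega_p^G$ and to prove openness. We work in one homotopy class at a time, so $\omega_p^G$ need not be realized. Openness comes from the implicit function theorem.
\end{itemize}

From the equivariant theory we quote only the min-max theorem and its discretization and interpolation theorems (Theorems \ref{interp} and \ref{minmax}), on which \cite{W25} also relies. No result of \cite{W25} is used.

Several of the ideas have earlier sources. Trading the Weyl law for sublinear growth and a Lusternik--Schnirelmann argument is Song's idea \cite[\S 5]{Song}; here it is extended to group actions and to deformations of the boundary. Polynomial sweepouts with cancellation mod $2$ go back to Gromov and Guth \cite{Guth} (see \cite{MN}). Item (2) imitates the use of the null action spectrum in Irie's closing lemma \cite{Irie}, and relies on the finite-dimensional reduction of \cite{Simon}. The deformations of the metric in Section \ref{sec:density} are those of \cite{IMN,GLWZ,ZWang}.

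Although Theorem \ref{main} no longer depends on it, the equivariant Weyl law also has a short proof. Cutting $M$ along the cut locus of one principal orbit replaces the induction over orbit type strata in \cite{W25}.

\begin{theorem}[{\cite[Theorem 1.5]{W25}}]\label{weyl}
Let $M$ be connected, $\gamma\in\Gamma^G$, ${\rm Cohom}(G)=l+1\ge2$, and $\vartheta(x):=\mH^{n-l}(G\cdot x)$. With the constant $a(l)$ of \cite{LMN},
\[
\lim_{p\to\infty}p^{-\frac1{l+1}}\,\omega_p^G(M,\gamma)=a(l)\Big(\int_M\vartheta^{\frac1l}\,d\mH^{n+1}\Big)^{\frac l{l+1}}.
\]
\end{theorem}

\subsection{Outline}
Section \ref{sec:prelim} fixes notation, and Section \ref{sec:minmax} states the quoted min-max results. Section \ref{sec:growth} carries out (1). Section \ref{sec:density} carries out (2) and (3) and completes the proof of Theorem \ref{main}. Section \ref{sec:weyl}, which is not used elsewhere, proves Theorem \ref{weyl}.

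\section{Preliminary}\label{sec:prelim}

Throughout, $M$ is connected and ${\rm Cohom}(G)\ge2$. For Theorem \ref{main} we also take $M$ orientable, as in \cite{W22,W23,W24}. Nothing is lost: pass to a component and its stabilizer, and then, if necessary, to the orientation cover with the group $G\times\mZ_2$. Invariant metrics and invariant FBMHs correspond under these operations, and one of \eqref{closed}, \eqref{bdry} continues to hold.

\subsection{Notations in manifolds}\label{sec:flow}
Doubling along an invariant collar, we view $M$ as an invariant domain in a closed connected $G$-manifold $\tM$. Any $\gamma\in\Gamma^G$ extends invariantly to $\tM$: extend it arbitrarily and average. We write $B_r(G\cdot x)\subset\tM$ for the open tube of radius $r$ around an orbit.

Let $\rho$ be the signed distance to $\bd M$, positive in $\interior M$. Given a smooth invariant $h\ge0$ supported in a thin neighborhood of $\bd M$, we call the flow $F_t$ of $h\nabla\rho$ the \emph{inward flow} of $h$. It is equivariant. For $t>0$ it maps $M$ into $M$, and maps both $\interior M$ and $\bd M\cap\{h>0\}$ into $\interior M$.

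\subsection{Geometric measure theory}
Let $\C^G(M)$ be the space of invariant sets of finite perimeter in $M$, modulo null sets, with the distance $\Vol(\Omega\triangle\Omega')$. The perimeter measure $\|\bd\Omega\|$ is always taken in $\interior M$. By Federer's criterion \cite[4.5.6, 4.5.11]{Fed}, a measurable set has finite perimeter exactly when its essential boundary has finite $\mH^n$-measure, and then $\|\bd\Omega\|$ is the restriction of $\mH^n$ to that boundary. The essential boundary is contained in the topological one.

The space $\Z:=\Z_n^G(M,\bd M;\mZ_2)$ consists of the relative mod $2$ cycles $\bd\Omega$ with $\Omega\in\C^G(M)$. The mass is $\M(\bd\Omega)=\|\bd\Omega\|(M)$. By the constancy theorem and the relative isoperimetric inequality, $\Z$ with the topology of the flat norm $\F$ is the quotient of $\C^G(M)$ by the free involution $\Omega\mapsto M\setminus\Omega$. Let
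\[
\bar\lambda\in H^1(\Z;\mZ_2)
\]
be the class of this double cover. Convergence in the $\mF$-topology means flat convergence together with convergence of the associated varifolds, and it is implied by convergence in mass. None of these topologies depends on the metric.

A family $\mathcal K$ of measures on $\tM$ has \emph{no concentration on orbits} if
\[
\lim_{r\to0}\ \sup\{\mu(B_r(G\cdot x)):\mu\in\mathcal K,\ x\in\tM\}=0.
\]

\begin{lemma}\label{noconc}
A weakly compact family of Radon measures on $\tM$, each absolutely continuous with respect to $\mH^n$, has no concentration on orbits.
\end{lemma}

\begin{proof}
Otherwise $\mu_k(B_{r_k}(G\cdot x_k))\ge\delta>0$ with $r_k\to0$, $x_k\to x$ and $\mu_k\to\mu$ in the family. Every closed tube around $G\cdot x$ then has $\mu$-measure at least $\delta$, so $\mu(G\cdot x)\ge\delta$. This is impossible because $\dim(G\cdot x)\le n-1$.
\end{proof}

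\subsection{Area variations}\label{sec:graph}
An \emph{FBMH} of $(M,\gamma)$ is a compact smooth embedded minimal hypersurface $\Sigma\subset M$ with $\bd\Sigma\subset\bd M$ that meets $\bd M$ orthogonally along $\bd\Sigma$. Its \emph{touching set} $(\Sigma\setminus\bd\Sigma)\cap\bd M$ is compact, by orthogonality. We call $\Sigma$ \emph{proper} if this set is empty.

We recall the standard description of the hypersurfaces near an FBMH $\Sigma$ (cf. \cite{White,ACS}). Let $\overline{\exp}$ be the exponential map of an auxiliary invariant metric on $\tM$ that is a product near $\bd M$. For a small $C^{2,\alpha}$ section $u$ of the $\gamma$-normal bundle $\bN\Sigma$, put
\[
\Sigma_u:=\{\overline{\exp}_x\,u(x):x\in\Sigma\}\subset\tM,\qquad A(\gamma',u):=\Area_{\gamma'}(\Sigma_u).
\]
Along $\bd\Sigma$ the bundle $\bN\Sigma$ is tangent to $\bd M$, which is totally geodesic for the auxiliary metric. Hence $\bd\Sigma_u\subset\bd M$. Conversely, an embedding of $\Sigma$ that is $C^\infty$-close to the inclusion and sends $\bd\Sigma$ into $\bd M$ has image $\Sigma_u$ for a small $u$. If $\Sigma$ is proper, then $\Sigma_u$ is properly embedded in $M$, and $\gamma'$ need only be defined on $M$.

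Integrating by parts, with integrals and inner products taken for $\gamma$, we write
\[
D_uA(\gamma',u)v=\int_\Sigma\langle H(\gamma',u),v\rangle+\int_{\bd\Sigma}\langle\Theta(\gamma',u),v\rangle .
\]
The map $\E:=(H,\Theta)$ takes values in $C^{0,\alpha}(\Sigma)\times C^{1,\alpha}(\bd\Sigma)$. It is smooth in $u$, and $\E$ and $D_u\E$ are continuous in $(\gamma',u)$. We have $\E(\gamma',u)=0$ exactly when $\Sigma_u$ is $\gamma'$-minimal and orthogonal to $\bd M$ along its boundary, and such $u$ are smooth. The linearization
\[
J:=D_u\E(\gamma,0)
\]
is the Jacobi operator together with its Robin boundary operator. Pairing $Jv$ with $w$ as above gives the symmetric second variation form $Q(v,w)$. This self-adjoint elliptic boundary problem is Fredholm of index zero and has discrete spectrum.

\section{Equivariant min-max theory and equivariant volume spectrum}\label{sec:minmax}

\subsection{Equivariant volume spectrum}
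A parameter space $X$ is a subcomplex of a cubical subdivision of some $[0,1]^m$, and $X(k)$ is its subdivision of mesh $3^{-k}$. Every finite simplicial complex is homeomorphic to such an $X$.

\begin{definition}
A flat continuous map $\Phi:X\to\Z$ is a \emph{$(G,p)$-sweepout} if $\Phi^*\bar\lambda^p\ne0$. Let $\mathcal P^G_p$ be the set of those for which $\{\|\Phi(x)\|\}_{x\in X}$ has no concentration on orbits; their masses are then bounded. Set
\[
\omega_p^G(M,\gamma):=\inf_{\Phi\in\mathcal P_p^G}\ \sup_x\M_\gamma(\Phi(x)).
\]
\end{definition}

This is the equivariant volume spectrum of \cite{W25}. For trivial $G$ it is the volume spectrum $\omega_p$ of \cite{LMN}.

\subsection{Equivariant min-max hypersurfaces}
In this subsection we assume \eqref{closed} or \eqref{bdry} and fix $\gamma\in\Gamma^G$. The \emph{fineness} of a map $\phi$ from the vertices of $X(k)$ to $\Z$ is the maximum of $\M(\phi(x)-\phi(y))$ over adjacent vertices.

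\begin{theorem}[Discretization and interpolation, {\cite[\S4]{W22}, \cite[Theorems 4.11, 4.13]{W23}}]\label{interp}\leavevmode
\begin{itemize}
\item[(a)] Let $\Phi:X\to\Z$ be flat continuous, with bounded mass and no concentration on orbits. There are $k_i\to\infty$, $\delta_i\to0$, and maps $\phi_i$ from the vertices of $X(k_i)$ to $\Z$ of fineness at most $\delta_i$, such that at every vertex $x$,
\[
\F(\phi_i(x)-\Phi(x))\le\delta_i,\qquad \M(\phi_i(x))\le\sup_X\M(\Phi)+\delta_i.
\]
\item[(b)] There are $\delta_0,C>0$, depending only on $(M,\gamma)$, $G$ and $m$, such that any map from the vertices of $X(k)$ to $\Z$ of fineness $\delta<\delta_0$ has a mass continuous extension to $X$ whose oscillation in the mass norm on each cell of $X(k)$ is at most $C\delta$.
\end{itemize}
\end{theorem}

A \emph{homotopy class} $\Pi$ is the set of all $\mF$-continuous maps $X\to\Z$ that are flat homotopic to a given one. Its width is $\bL(\Pi,\gamma):=\inf_{\Phi\in\Pi}\max_x\M_\gamma(\Phi(x))$.

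\begin{theorem}[Equivariant min-max theorem]\label{minmax}
If $\bL(\Pi,\gamma)>0$, then there are $G$-invariant FBMHs $\Sigma_1,\dots,\Sigma_I$ of $(M,\gamma)$ and positive integers $m_i$ with
\[
\bL(\Pi,\gamma)=\sum_{i=1}^I m_i\Area_\gamma(\Sigma_i).
\]
\end{theorem}

In case \eqref{closed} this is \cite[Theorem 8]{W22}, with the hypotheses relaxed in \cite[\S4]{W24}. In case \eqref{bdry} it is \cite[Theorem 4.20 and \S5]{W23}. The statements of \cite{W23} are phrased with a cube as parameter space. Its constructions proceed cell by cell, and we use them over cubical subcomplexes, exactly as \cite[Corollaries 1.3, 1.4]{W23} and \cite[\S3]{W25} do.

\begin{lemma}\label{inf}
$\omega_p^G(M,\gamma)$ is the infimum of $\bL(\Pi,\gamma)$ over all homotopy classes $\Pi$ of $(G,p)$-sweepouts.
\end{lemma}

\begin{proof}
Each such $\Pi$ lies in $\mathcal P_p^G$ by Lemma \ref{noconc}, which gives one inequality. Conversely, let $\Phi\in\mathcal P_p^G$. Theorem \ref{interp} gives mass continuous maps $\Phi_i$ that converge uniformly to $\Phi$ in the flat norm, with $\limsup_i\max\M(\Phi_i)\le\sup\M(\Phi)$. For large $i$, match each of the two sets bounded by $\Phi(x)$ with the nearer of the two sets bounded by $\Phi_i(x)$. This identifies the pulled back double covers. Hence $\Phi_i^*\bar\lambda=\Phi^*\bar\lambda$, and $\Phi_i$ is an $\mF$-continuous $(G,p)$-sweepout.
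\end{proof}

\section{Growth of the equivariant volume spectrum}\label{sec:growth}

\subsection{Sublinear growth}

\begin{proposition}\label{sublinear}
For every $\gamma\in\Gamma^G$, $\ \omega_p^G(M,\gamma)/p\to0$ as $p\to\infty$.
\end{proposition}

\begin{proof}
Fix $\epsilon>0$. Every orbit has codimension at least $2$, so the area of $\bd B_s(G\cdot x)$ tends to $0$ with $s$. By compactness we can cover $M$ by tubes $T_i=B_{r_i}(G\cdot x_i)$, $1\le i\le N$, with $r_i$ below the normal injectivity radius of $G\cdot x_i$, such that
\[
\mH^n(S_i(s))\le\epsilon\quad\text{for } 0\le s\le r_i .
\]
Here $d_i$ is the distance to $G\cdot x_i$ and $S_i(s):=\{d_i=s\}$. Define an invariant function on $M$ by
\[
f:=i+d_i/r_i\quad\text{on } M\cap T_i\setminus(T_1\cup\dots\cup T_{i-1}).
\]
It is continuous away from $S_1(r_1)\cup\dots\cup S_N(r_N)$, and each of its level sets lies in a single $S_i(s)$. For $a=(a_0,\dots,a_p)\in S^p$, let
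\[
\Omega_a:=\{x\in M: a_0+a_1f(x)+\dots+a_pf(x)^p<0\}.
\]
The polynomial has at most $p$ roots, so the topological boundary of $\Omega_a$ in $M$ is covered by at most $N+p$ of the sets $S_i(s)$. Thus $\Omega_a\in\C^G(M)$, and $\|\bd\Omega_a\|$ is bounded by a sum of at most $N+p$ measures $\mH^n\llcorner S_i(s)$. These measures depend weakly continuously on $s\in[0,r_i]$. By Lemma \ref{noconc}, $\{\|\bd\Omega_a\|\}_a$ has no concentration on orbits.

Since the level sets of $f$ have zero volume, $a\mapsto\Omega_a$ is continuous and $\Omega_{-a}=M\setminus\Omega_a$. So $[a]\mapsto\bd\Omega_a$ is a map $\mathbb{RP}^p\to\Z$ that pulls the double cover back to $S^p\to\mathbb{RP}^p$. It therefore belongs to $\mathcal P_p^G$, and $\omega_p^G(M,\gamma)\le(N+p)\epsilon$. As $N$ does not depend on $p$, the claim follows.
\end{proof}

\subsection{Strict monotonicity}

\begin{proposition}\label{strict}
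Let $\gamma,\gamma'\in\Gamma^G$. Suppose there are a smooth equivariant embedding $F:M\to M$, a small geodesic ball $B\subset\interior M$ (not necessarily invariant) and $c>0$ such that
\begin{equation}\label{gain}
\M_{\gamma'}\big(\bd(F^{-1}\Omega)\big)+c\,\|\bd\Omega\|_\gamma(B)\le\M_\gamma(\bd\Omega)\qquad\text{for all }\Omega\in\C^G(M).
\end{equation}
Then $\omega_p^G(M,\gamma')<\omega_p^G(M,\gamma)$ for some $p$.
\end{proposition}

\begin{proof}
Call $\bd\Omega$ \emph{balanced} if $\Omega$ occupies between $1/3$ and $2/3$ of the volume of $B$. By the relative isoperimetric inequality in $B$, there is $\delta>0$ such that $c\|\bd\Omega\|_\gamma(B)\ge\delta$ for all balanced cycles. We claim that
\begin{equation}\label{gap}
\omega_p^G(M,\gamma')+\delta\le\omega_{p+1}^G(M,\gamma)\qquad\text{for all }p\ge1 .
\end{equation}

Take $\Phi:X\to\Z$ in $\mathcal P^G_{p+1}$ and put $\lambda:=\Phi^*\bar\lambda$. Let $Z\subset X$ be the compact set where $\Phi(x)$ divides $B$ into equal volumes. Let $Y$ be the union of the cells of $X(k)$ that meet $Z$, with $k$ so large that $\Phi$ is balanced on $Y$.

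Over $X\setminus Z$ the double cover has a section, given by the side with the smaller share of $B$. So $\lambda$ vanishes there. If $\lambda^p$ vanished on $Y$, it would vanish on an open neighborhood $W$ that deformation retracts onto $Y$. Then $\lambda^{p+1}=\lambda^p\smile\lambda$ would vanish on $W\cup(X\setminus Z)=X$, which is false. Hence $\Phi|_Y\in\mathcal P_p^G$.

The map $\Omega\mapsto F^{-1}\Omega$ is continuous and commutes with complements. It therefore induces $R:\Z\to\Z$ with $R^*\bar\lambda=\bar\lambda$. As $F$ is equivariant and bi-Lipschitz onto its image, $R$ creates no concentration on orbits. So $R\circ\Phi|_Y\in\mathcal P_p^G$, and by \eqref{gain} its $\gamma'$-mass is at most $\sup\M_\gamma(\Phi)-\delta$. This proves \eqref{gap}.

If $\omega_p^G(M,\gamma')\ge\omega_p^G(M,\gamma)$ for all $p$, then \eqref{gap} gives $\omega_p^G(M,\gamma)\ge(p-1)\delta$. This contradicts Proposition \ref{sublinear}.
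\end{proof}

\section{Density of $G$-invariant minimal hypersurfaces}\label{sec:density}

\subsection{The set of areas}
For $\gamma\in\Gamma^G$, let $\mathcal A(\gamma)\subset\R$ consist of $0$ and all finite sums $\sum_im_i\Area_\gamma(\Sigma_i)$, where the $m_i$ are positive integers and the $\Sigma_i$ are FBMHs of $(M,\gamma)$.

\begin{lemma}\label{null}
For every $\gamma\in\Gamma^G$, the set $\mathcal A(\gamma)$ has Lebesgue measure zero.
\end{lemma}

\begin{proof}
Fix an FBMH $\Sigma$ and use the notation of Section \ref{sec:graph}. Let $P$ be the $L^2$-projection onto the finite-dimensional space $K:=\ker J$, and put
\[
\mathcal N(u):=\E(\gamma,u)+(Pu,0).
\]
Suppose $D\mathcal N(0)v=Jv+(Pv,0)=0$. Pair this with $Pv$ and use $Q(v,Pv)=Q(Pv,v)=0$ to get $Pv=0$. Then $v\in K$, so $v=Pv=0$. Having index zero, $D\mathcal N(0)$ is invertible, and $\mathcal N$ has a smooth local inverse. Define a smooth function on a ball around $0$ in $K$ by
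\[
a(k):=A\big(\gamma,\mathcal N^{-1}(k,0)\big).
\]
If $u$ is small and $\Sigma_u$ is an FBMH, then $u=\mathcal N^{-1}(Pu,0)$ and $D_uA(\gamma,u)=0$. Thus every FBMH that is $C^\infty$-close to $\Sigma$ has area equal to a critical value of $a$. (If $K=0$, the single value of $a$ counts as critical.)

There are countably many diffeomorphism types of compact $n$-manifolds, and for each of them the space of smooth embeddings into $\tM$ is second countable. So countably many such functions $a_1,a_2,\dots$ account for all FBMHs. Each nonzero element of $\mathcal A(\gamma)$ is then a critical value of one of the countably many smooth functions
\[
(k_1,\dots,k_I)\mapsto m_1a_{j_1}(k_1)+\dots+m_Ia_{j_I}(k_I).
\]
Sard's theorem finishes the proof.
\end{proof}

\subsection{Density of $G$-invariant FBMHs}
Assume \eqref{closed} or \eqref{bdry}. Let $U$ be a non-empty invariant open subset of $M$ (Case I) or of $\bd M$ (Case II). We say that an FBMH $\Sigma$ \emph{hits} $U$ if $\Sigma\cap U\ne\emptyset$ in Case I, and if $\bd\Sigma\cap U\ne\emptyset$ in Case II.

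\begin{proposition}\label{dense}
The metrics admitting a $G$-invariant FBMH that hits $U$ are dense in $\Gamma^G$.
\end{proposition}

\begin{proof}
Given $\gamma\in\Gamma^G$, we construct a continuous path $\{\gamma_t\}_{t\ge0}$ in $\Gamma^G$ with $\gamma_0=\gamma$ such that
\begin{itemize}
\item[(a)] for each $t>0$, the hypothesis of Proposition \ref{strict} holds with $\gamma'=\gamma_t$;
\item[(b)] an FBMH of $(M,\gamma_t)$ that does not hit $U$ has the same area as some FBMH of $(M,\gamma)$.
\end{itemize}

{\bf Case I.} Take a nonzero smooth invariant $h\ge0$ with $\spt h\subset U$, and set $\gamma_t:=e^{-2th}\gamma$. Then \eqref{gain} holds with $F={\rm id}$, a ball $B$ on which $h\ge h_0>0$, and $c=1-e^{-nth_0}$. Property (b) holds because $\gamma_t=\gamma$ near any hypersurface disjoint from $U$.

{\bf Case II.} Let $F_t$ be the inward flow of a function $h$ with $h|_{\bd M}\not\equiv0$ and $\spt h\cap\bd M\subset U$, and set $\gamma_t:=F_t^*\gamma$. For $t>0$ the set $M\setminus F_t(M)$ is non-empty and relatively open, so it contains a ball $B\subset\interior M$. Since
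\[
\M_{\gamma_t}\big(\bd(F_t^{-1}\Omega)\big)=\|\bd\Omega\|_\gamma\big(F_t(\interior M)\big),
\]
\eqref{gain} holds with $F=F_t$ and $c=1$. If $\Sigma$ is an FBMH of $(M,\gamma_t)$ with $\bd\Sigma\cap U=\emptyset$, then $F_t$ is the identity near $\bd\Sigma$. Hence $F_t(\Sigma)$ is an FBMH of $(M,\gamma)$ with the same area, which is (b).

Now suppose that, for some $\epsilon>0$, no invariant FBMH of $(M,\gamma_t)$ hits $U$ for any $t\in[0,\epsilon]$. Let $\Pi$ be any homotopy class. By Theorem \ref{minmax} and (b),
\[
\bL(\Pi,\gamma_t)\in\mathcal A(\gamma)\qquad\text{for all }t\in[0,\epsilon].
\]
This function of $t$ is continuous, because $C^{-2}\gamma_s\le\gamma_t\le C^2\gamma_s$ implies $C^{-n}\M_{\gamma_s}\le\M_{\gamma_t}\le C^n\M_{\gamma_s}$. By Lemma \ref{null} it is constant. Lemma \ref{inf} now gives $\omega_p^G(M,\gamma_\epsilon)=\omega_p^G(M,\gamma)$ for every $p$, contradicting (a) and Proposition \ref{strict}.
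\end{proof}

Let $\Gamma_U^G$ be the \emph{interior} of the set of metrics in $\Gamma^G$ that admit a proper $G$-invariant FBMH hitting $U$.

\begin{theorem}\label{opendense}
The open set $\Gamma_U^G$ is dense in $\Gamma^G$.
\end{theorem}

\begin{proof}
By Proposition \ref{dense}, it suffices to approximate a metric $\gamma$ that admits an invariant FBMH $\Sigma$ hitting $U$.

{\bf Step 1.} \emph{We may assume $\Sigma$ is proper.} Let $F_t$ be the inward flow of a function that is positive on the touching set and vanishes near $\bd\Sigma$. For small $t>0$, the hypersurface $F_t(\Sigma)$ is a proper invariant FBMH for the invariant metric $((F_t)_*\gamma)|_M$, and it still hits $U$. These metrics converge to $\gamma$ as $t\to0$.

{\bf Step 2.} \emph{Making $\Sigma$ non-degenerate.} In the notation of Section \ref{sec:graph}, choose a smooth invariant function $\psi$ on $M$ with $\psi(\overline{\exp}_xv)=|v|^2$ for all small $v\in\bN\Sigma$. For $\gamma_s:=e^{2s\psi}\gamma$ we have
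\[
A(\gamma_s,u)=A(\gamma,u)+ns\int_\Sigma|u|^2+O(\|u\|_{C^1}^3).
\]
Hence $\E(\gamma_s,0)=0$ and $D_u\E(\gamma_s,0)v=Jv+(2nsv,0)$. As $J$ has discrete spectrum, this operator is invertible for all small $s>0$.

{\bf Step 3.} \emph{For such $s$, $\gamma_s\in\Gamma_U^G$.} By the implicit function theorem, for every $\gamma'\in\Gamma^G$ near $\gamma_s$ the equation $\E(\gamma',u)=0$ has exactly one solution $u$ in a fixed small ball of $C^{2,\alpha}$, and $u\to0$ as $\gamma'\to\gamma_s$. The group $G$ acts on sections of $\bN\Sigma$, preserving this ball (for the norm defined by $\gamma$) and the set of solutions. By uniqueness, $u$ is invariant. So for all $\gamma'$ near $\gamma_s$, the hypersurface $\Sigma_u$ is a proper invariant FBMH of $(M,\gamma')$ hitting $U$.

Letting $s\to0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\{U_i\}$ and $\{V_j\}$ be countable bases of non-empty open sets of $M$ and of $\bd M$. By Theorem \ref{opendense}, the set
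\[
\bigcap_i\Gamma^G_{G\cdot U_i}\ \cap\ \bigcap_j\Gamma^G_{G\cdot V_j}
\]
is residual in $\Gamma^G$. An invariant set that meets $G\cdot U_i$ (or $G\cdot V_j$) also meets $U_i$ (or $V_j$). So every metric in this set satisfies (i) and (ii), with proper FBMHs.
\end{proof}

\section{Weyl law for the equivariant volume spectrum}\label{sec:weyl}

We use two published results.
\begin{itemize}
\item For a compact connected Riemannian manifold $K^{l+1}$ with smooth boundary, $p^{-1/(l+1)}\omega_p(K)\to a(l)\Vol(K)^{l/(l+1)}$, and $\omega_p(K)$ can be computed with mass continuous sweepouts \cite[Theorem 1.1 and \S2]{LMN}.
\item For a closed submanifold of a closed Riemannian manifold, the distance to the cut locus is a Lipschitz function on the unit normal bundle \cite{IT}.
\end{itemize}
As in \cite{LMN,W25}, we transplant sweepouts at the cost of an error in mass that does not depend on $p$.

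\begin{proof}[Proof of Theorem \ref{weyl}]
The principal orbits in $\interior M$ fill an open set of full measure, and their quotient $O$ is a connected manifold \cite[Chapter IV]{Bredon}. Let $\gamma_O$ be the metric for which the projection $\pi$ onto $O$ is a Riemannian submersion, and put $\tilde\gamma:=\vartheta^{2/l}\gamma_O$. By the co-area formula,
\[
V:=\Vol(O,\tilde\gamma)=\int_M\vartheta^{1/l}\,d\mH^{n+1}.
\]
The same formula gives $\int_{\pi^{-1}W}|\nabla(v\circ\pi)|\,d\!\Vol_\gamma=\int_W|\nabla v|_{\tilde\gamma}\,d\!\Vol_{\tilde\gamma}$ for open $W\subset O$ and smooth $v$. Perimeter is the $L^1_{\rm loc}$-relaxation of such integrals, and averaging a function over $G$ does not increase the integral of its gradient norm. Therefore
\begin{equation}\label{per}
\Per_\gamma(\pi^{-1}E;\pi^{-1}W)=\Per_{\tilde\gamma}(E;W)\qquad\text{for measurable }E\subset O.
\end{equation}

{\bf Step 1.} \emph{Lower bound.} Let $K\subset O$ be a compact connected smooth domain. The map $\Omega\mapsto\pi(\Omega\cap\pi^{-1}K)$ is continuous and commutes with complements. By \eqref{per} it does not increase mass and creates no concentration. It therefore turns members of $\mathcal P^G_p$ into admissible $p$-sweepouts of $K$, so $\omega_p^G(M,\gamma)\ge\omega_p(K,\tilde\gamma)$. Apply the Weyl law to $K$ and let $K$ exhaust $O$.

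{\bf Step 2.} \emph{A Euclidean model of the orbit space.} Fix a principal orbit $N\subset\interior M$, and let $C$ be its cut locus in $\tM$. By \cite{IT}, $C$ is a Lipschitz image of the compact $n$-dimensional unit normal bundle, so $\mH^n(C)<\infty$.

The slice representation of $N$ is trivial, so its normal bundle is equivariantly $N\times\R^{l+1}$. The normal exponential map is thus an equivariant diffeomorphism $N\times D\to\tM\setminus C$, where $D\subset\R^{l+1}$ is a bounded star-shaped domain whose boundary is a Lipschitz radial graph. This identifies
\[
W:=(\interior M\setminus C)/G\subset O
\]
with an open subset of $D$, and $\Vol(W,\tilde\gamma)=V$. The Euclidean boundary of $W$ lies in the union of $\bd D$ and a smooth hypersurface, so it is a null set. The exponential map is smooth on the compact set $N\times\overline D$. Hence $\vartheta$ is bounded on $W$, and $\tilde\gamma\le\Lambda\gamma_{\rm euc}$ on $W$ for some constant $\Lambda$.

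Let $K$ be a closed Euclidean ball containing $\overline W$ in its interior. Take $\eta>0$ and smooth functions $0\le\chi\le\chi'\le1$ on $K$, with $\chi\in C_c^\infty(W)$ and $\chi'=1$ on $\overline W$. Then
\[
\hat\gamma:=\chi\tilde\gamma+\big(\Lambda(\chi'-\chi)+\eta\big)\gamma_{\rm euc}
\]
is a smooth metric on $K$ with $\hat\gamma\ge\tilde\gamma$ on $W$. As $\chi\to1_W$, $\chi'\to1_{\overline W}$ and $\eta\to0$, bounded convergence gives $\Vol(K,\hat\gamma)\to V$.

{\bf Step 3.} \emph{Upper bound.} For a set $E\subset K$ of finite perimeter, put $T(E):=\pi^{-1}(E\cap W)$, and let $\mu_E$ be the perimeter measure of $T(E)$ in $\pi^{-1}W$. By Federer's criterion and \eqref{per}, $T(E)\in\C^G(M)$ and
\[
\|\bd T(E)\|\le\mu_E+\mH^n\llcorner C,\qquad \mu_E(M)\le\M_{\hat\gamma}(\bd E).
\]
The map $T$ is continuous, and it commutes with complements because $C$ has zero volume. So it sends $p$-sweepouts of $K$ to $(G,p)$-sweepouts of $M$. Along a mass continuous sweepout, $\mu_E$ varies continuously in total variation, since $|\mu_E-\mu_{E'}|\le\mu_{E\triangle E'}$. By Lemma \ref{noconc}, the image then has no concentration on orbits. Hence
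\[
\omega_p^G(M,\gamma)\le\omega_p(K,\hat\gamma)+\mH^n(C).
\]
Multiply by $p^{-1/(l+1)}$, let $p\to\infty$, and then let $\Vol(K,\hat\gamma)\to V$.
\end{proof}

\end{document}
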